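\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\str}{\mathrm{String}}

\begin{document}
\title{\textbf{A smooth circle action on an irreducible Calabi--Yau fivefold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about smooth circle actions on irreducible Calabi--Yau manifolds, that is, on simply connected compact K\"ahler $n$-folds whose Ricci-flat metrics have holonomy $SU(n)$. We construct such an action for $n=5$.

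These manifolds have no nonzero holomorphic vector fields, and Yau asked whether a compact group of positive dimension can nevertheless act on them (see \cite[\S1.1]{HLLS}). For even $n$, smooth circle actions are excluded by the theorem of Atiyah and Hirzebruch \cite{AH}, because the $\hat A$-genus equals $2$. For $n=3$, Han, Li, Liu and Shen \cite{HLLS} recently found an example with a smooth circle action, and an example with an action of $SO(3)$ is given in \cite{SO3}. On the other hand, a theorem of Dessai and Wiemeler \cite{DW} excludes smooth circle actions when $n=3$, $b_2=1$ and the homology is torsion-free (see \cite[Proposition 2.5]{HLLS}). The higher-dimensional Calabi--Yau examples of \cite{HLLS} are products, on which the circle acts through a three-dimensional factor. As far as we know, no smooth action was known on an irreducible Calabi--Yau manifold with $n>3$, or on one with $b_2=1$.

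In Section \ref{secten} we classify a class of spin manifolds of real dimension $10$, and in Section \ref{secloc} we recall the fixed point formula. This formula imposes a system of equations on the lattice $H^4$. In Section \ref{secfix} we build fixed loci from a solution of the system, and in Section \ref{secact} we deduce a criterion for the existence of a circle action (Theorem \ref{criterion}).

The last two sections apply the criterion. Section \ref{secpes} describes the integral cohomology of the Peskine sixfold in $\pn^9$. In Section \ref{seccy} we prove our main result (Theorem \ref{main}): \emph{the double cover of a general hyperplane section of the Peskine sixfold, branched along a general quartic section, is an irreducible Calabi--Yau fivefold with $b_2=1$ and torsion-free homology, and it carries an effective smooth circle action}. Thus irreducible examples are not confined to dimension three, and the obstruction for $b_2=1$ does not extend to dimension five. The odd dimensions $n\geq7$ remain open.

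The plan of building a model with three fixed components of codimension four, and then recognizing it by a classification theorem, is the one used for threefolds in \cite{HLLS}. There the fixed components are surfaces linked in $S^5$. Here they are $6$-manifolds, the orbit space is obtained by bordism and surgery, and several mod $2$ indices have to be matched in addition to the characteristic numbers.

\section{Spin manifolds of dimension ten}\label{secten}

Homology and cohomology have integer coefficients unless we say otherwise. We write $\KK=K(\ZZ,4)$, and $\lambda=p_1/2$ for the first characteristic class of a spin manifold.

\begin{defi}
A closed simply connected spin $10$-manifold $M$ is elementary if its homology is torsion-free, $H^2(M)=\ZZ x$, $H^3(M)=0$, and $x^2,\lambda$ are part of a basis of $H^4(M)$. The generator $x$ is part of the data, and for $z,z'\in H^4(M)$ we put $Q(z,z')=\int_M xzz'$.
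\end{defi}

Now let $M$ be any closed spin $10$-manifold. For $z,z'\in H^4(M)$ put $\beta(z,z')=\int_M z\,Sq^2z'\in\ZZ/2$. The Dirac operator twisted by a real vector bundle has an index in $\ZZ/2$. If the bundle underlies a complex one, this is the complex index modulo $2$. We write $\alpha(M)$ for the mod $2$ index of the trivial line bundle and $\rho(M)$ for that of $TM$.

A class $z\in H^4(M)$ determines a principal $E_8$-bundle, whose adjoint bundle has Chern character $248+60z+6z^2$. Let $f(M,z)$ be the mod $2$ index of the adjoint bundle. This is a bordism invariant with $f(M,0)=0$. We use two facts from \cite[\S3]{DMW}. The first is the formula
\begin{equation}\label{quad}
f(M,z+z')=f(M,z)+f(M,z')+\beta(z,z').
\end{equation}
The second, which rests on \cite{St}, is that $f(M,z)$ and $\beta(z,z)$ give an isomorphism $\widetilde\Omega^{\spin}_{10}(\KK)\cong(\ZZ/2)^2$.

We need three examples. In each of them the torus $\TT^2$ has its translation invariant spin structure. The mod $2$ index on $\TT^2\times M^8$ of a bundle coming from $M^8$ is then its index on $M^8$ modulo $2$. For $TM^8$ the latter index is $24\hat A(M^8)-\mathrm{sign}(M^8)$.

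\textbf{The Bott manifold.} Let $B^8$ be the $3$-connected manifold with $\lambda=0$, $\hat A=1$ and signature $-224$. On $\TT^2\times B^8$ we have $\alpha=1$ and $\rho=f(\lambda)=\beta(\lambda,\lambda)=0$.

\textbf{The quaternionic plane.} For $\HP^2$ the class $\lambda$ generates $H^4$, and the adjoint bundle of $z$ has index $\int(6z^2-5\lambda z)$. So on $\TT^2\times\HP^2$ we have $\rho=f(\pm\lambda)=1$ and $\alpha=\beta(\lambda,\lambda)=0$.

\textbf{The group $SU(3)$.} Let $t_1,t_2$ be a basis of $H^1(\TT^2)$ and let $y$ generate $H^3(SU(3))$. Since $y\,Sq^2y\neq0$, on $\TT^2\times SU(3)$ we have $\beta(t_1y,t_2y)=1$. The group $SL_2(\ZZ)$ preserves the spin structure, so $f$ takes the same value on $t_1y$, $t_2y$ and $(t_1+t_2)y$. By (\ref{quad}) this value is $1$. Here $\alpha=0$ and $\lambda=0$.

\begin{lem}\label{spin10}
The invariants $\alpha$, $f(\lambda)$ and $\beta(\lambda,\lambda)$ give an isomorphism $\Omega_{10}^{\spin}\cong(\ZZ/2)^3$. If $\beta(\lambda,\lambda)=0$, then $f(M,\lambda)=\rho(M)$.
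\end{lem}
\textbf{Proof.} By \cite{ABP} the group is $(\ZZ/2)^3$, and $w_4w_6=\beta(\lambda,\lambda)$ is nonzero on it. The first two examples are independent elements of the kernel of $w_4w_6$, so they generate this kernel. Both statements follow. \qed

\begin{lem}\label{torsfree}
Let $E$ be a connective spectrum such that $\pi_0E=\ZZ$, $H_4(E)$ is torsion-free and $H_5(E)=0$. Then $\widetilde E_8(\KK)$ is torsion-free.
\end{lem}
\textbf{Proof.} The fibre of $\Sigma^\infty\KK\to\Sigma^4H\ZZ$ is $7$-connected, and its eighth homotopy group is $\pi_8^s(\KK)=\ZZ$ (see \cite{BM}). Smashing with $E$ gives an exact sequence $H_5(E)\to\ZZ\to\widetilde E_8(\KK)\to H_4(E)$. \qed

\begin{pro}\label{classif}
Let $M$ and $M'$ be elementary manifolds on which $\beta$ vanishes, with the same $b_5$, the same $\alpha$ and the same number $\int xp_2$. Let $x^2,\lambda,z_1,\dots,z_k$ be a basis of $H^4(M)$. Suppose that an isomorphism $H^4(M)\cong H^4(M')$ preserves $x^2$, $\lambda$, $Q$ and the values of $f$ on $\lambda,z_1,\dots,z_k$. Then $M$ and $M'$ are diffeomorphic.
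\end{pro}
\textbf{Proof.} The normal spin structure and the classes $x,z_1,\dots,z_k$ give maps from both manifolds to $B=B\spin\times\CP^\infty\times\KK^k$. They are isomorphisms on homology up to degree $4$, and $H_5(B)=0$. So they are $5$-connected, that is, they are normal $4$-smoothings. By \cite[Theorem D]{Kr}, for odd $q\geq3$, two closed simply connected $2q$-manifolds with the same Euler characteristic and with bordant normal $(q-1)$-smoothings are diffeomorphic. It is therefore enough to show that $\delta=[M]-[M']$ vanishes in $\Omega_{10}^{\spin}(\CP^\infty\times\KK^k)$.

The rational characteristic numbers are determined by $Q$ and $\int xp_2$, so $\delta$ is a torsion element. Split the product stably into smash products. The nonzero summands involving $\CP^\infty$ are copies of
\[
\Omega_8^{\spin^c}=\ZZ^4,\qquad \widetilde\Omega_8^{\spin^c}(\KK),\qquad \widetilde\Omega_8^{\spin^c}(\KK\wedge\KK)=\ZZ .
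\]
They are torsion-free, the second by Lemma \ref{torsfree}. The components of $\delta$ in $\Omega_{10}^{\spin}$ and in the copies of $\widetilde\Omega_{10}^{\spin}(\KK)$ vanish by our hypotheses. The remaining summands are copies of
\[
\widetilde\Omega_{10}^{\spin}(\KK\wedge\KK)\cong H_2(M\spin\wedge H\ZZ)=\ZZ/2 .
\]
The invariant $\beta(z,z')$ factors through this group and is nonzero on the third example, so it detects it. Hence $\delta=0$. \qed

\section{The fixed point formula}\label{secloc}

Write $H^*(BS^1)=\ZZ[u]$. Let $F$ be a closed oriented $6$-manifold with trivial action, and let $N$ be a hermitian bundle of rank $2$ on $F$, on which $S^1$ acts by scalars. Its equivariant Euler class is
\[
e=u^2+c_1(N)u+c_2(N)\in H^*_{S^1}(F)=H^*(F)[u].
\]
For $c\in H^*_{S^1}(F)$ we put $\Phi(c)=\int_F c/e\in\ZZ[u,u^{-1}]$. An action is semifree if it is free outside its fixed locus.

\begin{teo}\label{abbv}
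\textbf{Localization formula} Let $S^1$ act semifreely on a closed oriented $10$-manifold $M$, with fixed locus $F$ and normal bundle $N$. Then $\int_Mc=\Phi(c_{|F})$ for all $c\in H^*_{S^1}(M)$. The same holds with coefficients in $\ZZ/2$.
\end{teo}

The proof in \cite{AB} applies with these coefficients, because $e$ becomes a unit, and the equivariant cohomology of $M\setminus F$ vanishes, as soon as $u$ is inverted.

The quotient of the unit sphere bundle $S(N)$ is the projective bundle $\pn(N)$. We have $H^*(\pn(N))=H^*(F)[u]/(e)$ and, up to a universal sign,
\begin{equation}\label{projint}
\int_{\pn(N)}c=u\,\Phi(c)\qquad\text{for } c\in H^8_{S^1}(F).
\end{equation}

\begin{defi}
An admissible pair is a pair $(F,N)$ together with a string structure on $TF\oplus\ad N$, where $\ad N$ is the rank $3$ bundle of traceless skew-hermitian endomorphisms. We denote by $\mathcal N$ the bordism group of admissible pairs.
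\end{defi}

Since $\pn(N)$ is the sphere bundle of $\ad N$, it is a string manifold when the pair is admissible. Put $\Delta=p_1(\ad N)=c_1(N)^2-4c_2(N)$. For an admissible pair $p_1(F)=-\Delta$, and the equivariant Pontryagin class of $N$ is $1+(\Delta+2e)+e^2$. As $\Delta^2=0$, the equivariant Pontryagin classes of $TF\oplus N$ are, modulo torsion,
\begin{equation}\label{pont}
p_1=2e,\qquad p_2=e^2-2e\Delta .
\end{equation}

Finally, suppose that $F$ is embedded with normal bundle $N$ in a closed spin $10$-manifold $M$, and let $\theta\in H^4(M)$ be its dual class. Then $\theta$ is pulled back from the Thom space $MU(2)$. Since $f(M,0)=0$, the number $f(M,\theta)$ depends only on a class in $\widetilde\Omega_{10}^{\spin}(MU(2))$, which is the bordism group of pairs $(F,N)$ with a spin structure on $TF\oplus N$. An admissible pair has such a structure, because $N\oplus\ad N$ has a unique spin structure over $BU(2)$. We obtain a homomorphism
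\begin{equation}\label{phi}
\varphi:\mathcal N\longrightarrow\ZZ/2,\qquad \varphi(F,N)=f(M,\theta).
\end{equation}

\section{Fixed loci}\label{secfix}

Let $Z$ be an elementary manifold and $H=H^4(Z)$. We look for an action with three fixed components $F_j$, for $j=-1,0,1$, such that an equivariant lift of $x$ has weight $j$ on $F_j$. The indices $i,j$ always run over $\{-1,0,1\}$. In the next definition $\Lambda$ stands for $H^4_{S^1}(Z)$, $S_j$ for $H^2(F_j)$ and $\theta_j$ for the dual class of $F_j$. The elements $g_j$ and $\xi_j$ stand for the first Chern class of the normal bundle and for the restriction of $x$.

\begin{defi}
A fixed point system for $Z$ consists of free abelian groups
\[
S_{\pm1}=\ZZ g_{\pm1}\oplus\ZZ\xi_{\pm1},\quad S_0=\ZZ g_0\oplus\ZZ\xi_0\oplus S',\quad S=\bigoplus_j S_j,\quad\Lambda=S\oplus\bigoplus_j\ZZ\theta_j
\]
and a surjection $\pi:\Lambda\to H$ with the following properties. Put
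\[
\omega_0=\sum_j(\theta_j-g_j),\quad\omega_1=\sum_j\big(j(\theta_j-g_j)+\xi_j\big),\quad\omega_2=\sum_j\big(j^2(\theta_j-g_j)+2j\xi_j\big).
\]
Then $\ker\pi=\ZZ\omega_0\oplus\ZZ\omega_1$, $\pi(\omega_2)=x^2$ and $\pi(\sum\theta_j)=\lambda$. Moreover the pullback of $Q$ to $\Lambda$ satisfies:
\begin{itemize}
\item[(S1)] $Q(\theta_i,\theta_j)=0$ for $i\neq j$;
\item[(S2)] $Q(\xi_j,s)=(j-i)\,Q(\theta_j,s)$ for $s\in S_i$ and $i\neq j$;
\item[(S3)] $Q(g_j,\xi_j)=2Q(\theta_j,\xi_j)$;
\item[(S4)] $\int_Zxp_2=9Q(\lambda,\lambda)-2\sum_jQ(g_j,g_j)$;
\item[(S5)] $Q(\Lambda,\Lambda)\subset2\ZZ$ and $Q(S_{-1},S_1)\subset4\ZZ$;
\item[(S6)] for each $j$, the integer $\tau_j=\sum_{i\neq j}Q(g_i,g_j)/(j-i)$ is divisible by $12$, and $Q(\xi_j,\xi_j)+Q(g_j,g_j)\equiv Q(\theta_j,\theta_j)\pmod 3$.
\end{itemize}
\end{defi}

Fix such a system, and put $g=\sum g_j$ and $g_j'=g-g_j$. Since $\pi(g)=\lambda$, condition (S1) gives
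\begin{equation}\label{thetag}
Q(\theta_j,g)=Q(\theta_j,\theta_j).
\end{equation}
We define a bilinear form $r$ on $S$, which is not symmetric, by
\[
\begin{array}{ll}
r(s,s')=Q(s,s')/(j-i)&\text{for } s\in S_i,\ s'\in S_j,\ i\neq j,\\[3pt]
r(s,\xi_j)=Q(\theta_j,s),\quad r(\xi_j,s)=Q(g_j-\theta_j,s)&\text{for } s\in S_j,\\[3pt]
r(g_j,g_j)=0&\text{for all } j,\\[3pt]
r(s,s')=r(g_0,s)=0,\quad r(s,g_0)=r(g_0',s)&\text{for } s,s'\in S'.
\end{array}
\]
The two values given to $r(\xi_j,\xi_j)$ agree by (S3). By (S2) we have
\begin{equation}\label{rxi}
r(s,\xi_j)=Q(\theta_j,s)\qquad\text{for all } s\in S.
\end{equation}
Let $\mu_j$ be the symmetric trilinear form on $S_j$ given by
\[
\mu_j(\xi_j,s,s')=Q(s,s'),\qquad\mu_j(g_j,s,s')=r(s,s')+r(s',s),\qquad\mu_0(S',S',S')=0.
\]
The first two formulas give the same value to $\mu_j(\xi_j,g_j,s)$, so $\mu_j$ is well defined. For $s\in S$ let $r_j(s)\in S_j^*$ be the restriction of $r(s,\cdot)$ to $S_j$, and put $\kappa_j=r_j(g)$. By (S5), all values of $r$ and of $\mu_j$ are even.

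We say that an admissible pair $(F,N)$ is \emph{of type $j$} if $F$ is simply connected with torsion-free homology and $b_3(F)\leq2$, and if $H^2(F)$ is identified with $S_j$ so that the cubic form is $\mu_j$, $c_1(N)=g_j$ and $c_2(N)=\kappa_j$. Here $H^4(F)=S_j^*$ by Poincar\'e duality. Let $\mathcal N_0\subset\mathcal N$ be the subgroup on which the numbers $c_1(N)^3$ and $c_1(N)c_2(N)$ vanish.

\begin{lem}\label{pairs}
Pairs of type $j$ exist. If $(F,N)$ is of type $j$ and $c\in\mathcal N_0$, then $[F,N]+c$ is represented by a pair of type $j$. This pair is obtained by surgery from the disjoint union of $F$ and a representative of $c$, on which $\xi_j$ is extended by zero.
\end{lem}
\textbf{Proof.} We use the theorem of Wall and Jupp \cite{Wa,Ju}. A symmetric trilinear form $\mu$ on a lattice, a class $w$ modulo $2$ and a linear form $p$ are the cubic form, $w_2$ and $p_1$ of a smooth closed simply connected $6$-manifold with torsion-free homology and $b_3=0$, provided that $\mu(a,a,a)\equiv p(a)\pmod{48}$ for all integral lifts $a$ of $w$.

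Take $w=g_j$ and $p=4\kappa_j-\mu_j(g_j,g_j,\cdot)$. For $a=g_j+2s$ we find
\[
\mu_j(a,a,a)-p(a)=-4\tau_j+8\big[\mu_j(s,s,s)+3r(s,s)+r(s,g_j)-r(g_j',s)\big].
\]
The bracket is even, and modulo $3$ it is additive in $s$. It vanishes for $s\in S'$ and equals $-\tau_j$ for $s=g_j$. For $s=\xi_j$ it is congruent modulo $3$ to $Q(\xi_j,\xi_j)+Q(g_j,g_j)-Q(\theta_j,\theta_j)$, by (\ref{thetag}) and (\ref{rxi}). So (S6) gives the required congruence, and we obtain a manifold $F$.

The only obstruction to a rank $2$ bundle on $F$ with Chern classes $g_j,\kappa_j$ is $Sq^2\kappa_j+g_j\kappa_j\in H^6(F,\ZZ/2)$. It vanishes because $\kappa_j$ is divisible by $2$. For such a bundle $N$, the classes $w_2$ and $p_1$ of $TF\oplus\ad N$ are zero. As $H^4(F)$ is torsion-free, there is a string structure.

For the second statement, take the disjoint union with a representative of $c$. Extend by zero the class $\xi_j$ and, if $j=0$, the classes in $S'$. We get a manifold with a normal structure over $\mathcal B=B\str\times BU(2)\times(\CP^\infty)^{\rk S_j-1}$, whose characteristic numbers are still given by $\mu_j$ and $\kappa_j$. Surgery below the middle dimension makes the map to $\mathcal B$ $3$-connected. All conditions then hold, except perhaps $b_3\leq2$.

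If $b_3\geq4$, the manifold has two connected summands $S^3\times S^3$ (see \cite{Wa}). Consider their first factors, which are null-homotopic in $\mathcal B$. The obstruction to framing such a sphere compatibly with the normal structure lies in $\mathrm{coker}(\pi_3SO(3)\to\pi_3SO)=\ZZ/2$, and it is additive under connected sums of disjoint spheres. So we can do surgery on one of the two spheres or on their sum. Its homology class is primitive, so the surgery lowers $b_3$ by $2$ and changes neither $\pi_1$ nor $H_2$. \qed\\

Choose pairs $(F_j,N_j)$ of type $j$, and let $(F,N)$ be their disjoint union. Define $x\in H^2_{S^1}(F)$ and an injective homomorphism $\iota:\Lambda\to H^4_{S^1}(F)$ by
\[
x_{|F_j}=ju+\xi_j,\qquad\iota(\theta_i)_{|F_j}=\delta_{ij}\,e,\qquad\iota(s)_{|F_j}=\delta_{ij}\,su+r_j(s)\quad(s\in S_i).
\]

\begin{lem}\label{iota}
For $z,z'\in\Lambda$ we have
\[
\Phi\big(\iota(z)\iota(z')\big)=0,\qquad\Phi\big(x\,\iota(z)\iota(z')\big)=Q(z,z').
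\]
Moreover $\iota(\omega_0)=u^2$, $\iota(\omega_1)=ux$ and $\iota(\omega_2)=x^2$.
\end{lem}
\textbf{Proof.} For $z=\theta_j$ the two expressions are $\int_{F_j}\iota(z')=0$ and $\int_{F_j}\xi_j\iota(z')$. The latter equals $r(z',\xi_j)$ if $z'\in S$, and $\delta_{ij}\,r(g,\xi_j)$ if $z'=\theta_i$. In both cases this is $Q(\theta_j,z')$, by (S1), (\ref{thetag}) and (\ref{rxi}).

Let $s\in S_i$ and $s'\in S_j$. On $F_j$ we have $1/e=u^{-2}-g_ju^{-3}+\cdots$, hence
\[
u\,\Phi\big(\iota(s)\iota(s')\big)=r(s,s')+r(s',s)-\delta_{ij}\,\mu_j(g_j,s,s')=0.
\]
In the same way $\Phi(x\,\iota(s)\iota(s'))$ equals $\mu_j(\xi_j,s,s')$ if $i=j$, and $j\,r(s,s')+i\,r(s',s)$ if $i\neq j$. In both cases this is $Q(s,s')$.

The equality $\iota(\omega_0)=u^2$ is the definition of $\kappa_j$. The difference $d=ux-\iota(\omega_1)$ has no terms in $u$ or $u^2$, so it lies in $H^4(F)=S^*$. For $s\in S$ we get
\[
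d(s)=u\,\Phi\big(d\,\iota(s)\big)=\Phi\big(x\,\iota(\omega_0)\iota(s)\big)=Q(\omega_0,s)=0 .
\]
Thus $d=0$. Likewise $x^2-\iota(\omega_2)$ lies in $S^*$, and its value on $s$ is $Q(\omega_1,s)=0$. \qed\\

Let $z_1,\dots,z_m$ be the elements $g_{-1},\xi_{-1},\xi_1$ followed by a basis of $S'$. Then
\begin{equation}\label{basis}
\omega_0,\ \omega_1,\ \omega_2,\ \theta_{-1},\ \theta_0,\ \theta_1,\ z_1,\dots,z_m
\end{equation}
is a basis of $\Lambda$. The classes $u,x,\iota(z_1),\dots,\iota(z_m)$ define a map from the string manifold $Y=\pn(N)$ to
\[
X=\CP^\infty\times\CP^\infty\times\KK^m .
\]
We have $H^4(Y)=Su\oplus S^*$, and $H^4(X)$ maps isomorphically onto the subgroup $\iota(S)$, which is the graph of $r$. By (\ref{projint}) and Lemma \ref{iota}, this subgroup is a Lagrangian, that is, an isotropic direct summand of half rank.

\begin{pro}\label{bounds}
Let $\epsilon_{-1},\epsilon_1\in\ZZ/2$. The pairs $(F_j,N_j)$ can be chosen so that:
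\begin{enumerate}
\item $\varphi(F_j,N_j)=\epsilon_j$ for $j=\pm1$;
\item $[F,N]=0$ in $\mathcal N$;
\item $[Y]=0$ in $\Omega_8^{\str}(X)$.
\end{enumerate}
\end{pro}
\textbf{Proof.} We modify an arbitrary choice three times, using Lemma \ref{pairs}.

\textbf{The first condition.} The normal bundle $N'$ of $\CP^2\subset\HP^2$ is complex, with $c_1^2=c_2=1$. So $T\CP^2\oplus\ad N'$ has $w_2=0$ and $p_1=3-3=0$. Hence $(\TT^2\times\CP^2,N')$ defines an element of $\mathcal N_0$. The dual class of $\CP^2$ generates $H^4(\HP^2)$, so $\varphi=1$ on this element, by the second example of Section \ref{secten}. We add it to $F_{-1}$ and to $F_1$ where necessary.

\textbf{The second condition.} The two numbers of $(F,N)$ are $\sum2r(g_j,g_j)=0$ and $r(g,g)=\sum r(g_j,g_j)=0$. So $[F,N]\in\mathcal N_0$, and we add its opposite to $F_0$.

\textbf{The third condition.} The rational characteristic numbers of $Y\to X$ vanish, because $\iota(S)$ is isotropic and $TY$ is stably pulled back from $F$. So $[Y]$ is a torsion element. Put $X_0=\CP^\infty\times\CP^\infty$. The group $\Omega_8^{\str}(X)$ is the direct sum of $\Omega_8^{\str}(X_0)$, of copies of $\widetilde\Omega_8^{\str}(\KK\wedge X_{0+})$ and of copies of $\ZZ$. By Lemma \ref{torsfree}, its torsion lies in $\Omega_8^{\str}(X_0)$.

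For $k=0,\dots,6$ the groups $\Omega_k^{\str}$ are the stable stems
\[
\ZZ,\quad\ZZ/2,\quad\ZZ/2,\quad\ZZ/24,\quad0,\quad0,\quad\ZZ/2,
\]
and the last one is generated by $S^3\times S^3$ with its invariant framing. In the Atiyah--Hirzebruch spectral sequence of $X_0$, the differentials $E^2_{8,1}\to E^2_{6,2}\to E^2_{4,3}$ are dual to $Sq^2$, the second being followed by the inclusion $\ZZ/2\subset\ZZ/24$. The kernel of $Sq^2$ on $H^6(X_0,\ZZ/2)$ is spanned by $u^2x+ux^2=Sq^2(ux)$. Hence $E^3_{6,2}=0$. Since $E^2_{8,0}$ is torsion-free and $E^2_{4,4}=0$, the class $[Y]$ comes from the $2$-skeleton $S^2\vee S^2$.

By the second condition, $[Y]$ maps to zero under the projection to the first factor $\CP^\infty$. So $[Y]$ is either $0$ or the class $\gamma$ of $S^3\times S^3\times S^2$, with $u=0$ and $x$ a generator of $H^2(S^2)$. In the second case, let $c\in\mathcal N_0$ be $S^3\times S^3$ with the trivial bundle, and add $c$ to $F_1$ and $-c$ to $F_0$. On the projective bundle of the piece added to $F_j$, the class $u$ generates $H^2(S^2)$ and $x=ju$. So the image of $[Y]$ in $\Omega_8^{\str}(X_0)$ changes by $\gamma$ and becomes zero. The new class $[Y]$ is again a torsion element, hence it is zero. The first two conditions are preserved, since $S^3\times S^3$ is a spin boundary and so $\varphi(c)=0$. \qed

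\section{Semifree circle actions}\label{secact}

We can now state the criterion.

\begin{teo}\label{criterion}
Let $Z$ be an elementary manifold with $\beta=0$, $\rho(Z)=0$ and $b_5(Z)\geq6$. If $Z$ has a fixed point system, then it carries a smooth semifree circle action whose fixed locus consists of three simply connected $6$-manifolds, with second Betti numbers $2$, $b_4(Z)-5$ and $2$.
\end{teo}

The orbit space of the free part will be a null-bordism of $Y$. We first simplify it, adapting the argument of Kervaire and Milnor \cite[\S5]{KM}.

\begin{lem}\label{surgery}
Every string null-bordism $W\to X$ of $Y\to X$ is bordant, relative to $Y$, to one which is simply connected and satisfies $H_k(W)\cong H_k(X)$ for $k\leq4$.
\end{lem}
\textbf{Proof.} By surgery below the middle dimension we may assume that $W\to X$ is $4$-connected. We have to kill the kernel $C$ of $H_4(W)\to H_4(X)$.

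The kernel of $H_4(Y)\to H_4(W)$ is Poincar\'e dual to the image of $H^4(W)$, so it contains the dual of $\iota(S)$. As $\iota(S)$ is a Lagrangian, this dual is the whole kernel of the surjection $H_4(Y)\to H_4(X)$. Hence $H_4(W)$ is the direct sum of $C$ and the image of $H_4(Y)$. We get an exact sequence
\begin{equation}\label{split}
0\longrightarrow C\longrightarrow H_4(W,Y)\longrightarrow H_3(Y)\longrightarrow0,
\end{equation}
which splits because $H_3(Y)$ is free.

By the relative Hurewicz theorem, any $a\in C$ is represented by an embedded sphere which is null-homotopic in $X$. Since $B\str$ is $7$-connected, we can do surgery on it, and the new map $W'\to X$ is again $4$-connected. Let $W^\circ$ be the complement of an open tubular neighbourhood of the sphere. Let $C^\circ$ and $C'$ be the kernels for $W^\circ$ and $W'$. The two factors of the new boundary component $S^4\times S^4$ give a longitude $l$ and a meridian $l'$ in $C^\circ$, with $C=C^\circ/\langle l'\rangle$ and $C'=C^\circ/\langle l\rangle$. The image of $l$ in $C$ is $a$.

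Suppose that $a$ generates an infinite cyclic summand of $C$. By (\ref{split}) and duality, some class in $H_5(W)$ has intersection number $1$ with $a$. Then $l'=0$ and $C'=C/\langle a\rangle$. In this way we make $C$ finite without changing its torsion.

Now let $C$ be finite and let $a$ have order $k>1$. All intersection numbers with $a$ vanish, so $l'$ has infinite order. We have $kl=k'l'$ for some integer $k'$. The class $kl-k'l'\in H_4(S^4\times S^4)$ bounds in $W^\circ$, so its self-intersection $\pm2kk'$ is zero, and $k'=0$. Thus $l$ has finite order, and $l'$ still has infinite order in $C'$. The torsion of $C'$ therefore embeds in $C'/\langle l'\rangle=C/\langle a\rangle$, and is smaller than $C$. We conclude by induction on the order of the torsion. \qed\\

\textbf{Proof of Theorem \ref{criterion}.} Choose the pairs $(F_j,N_j)$ as in Proposition \ref{bounds}, with $\epsilon_j=f(Z,\pi(\theta_j))$ for $j=\pm1$. Take $W$ as in Lemma \ref{surgery}, and let $\widetilde W\to W$ be the principal circle bundle classified by $u$. Its boundary is $S(N)$, so we can glue in the disc bundle:
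\[
M=D(N)\cup_{S(N)}\widetilde W .
\]
This is a closed oriented $10$-manifold with a smooth semifree action, whose fixed locus is $F$. We compare it with $Z$.

\textbf{The cohomology.} Since $W$ is simply connected and $u$ is primitive, $\widetilde W$ is simply connected, and hence so is $M$. The map $H^*_{S^1}(F)\to H^*(Y)$ is onto, with kernel generated by $e$. By Mayer--Vietoris, $H^*_{S^1}(M)$ is therefore the fibre product of $H^*_{S^1}(F)$ and $H^*(W)$ over $H^*(Y)$. It follows that
\[
H^1_{S^1}(M)=H^3_{S^1}(M)=0,\qquad H^2_{S^1}(M)=\ZZ u\oplus\ZZ x,
\]
that restriction to $F$ identifies $H^4_{S^1}(M)$ with $\iota(\Lambda)$, and that $H^5_{S^1}(M)=H^5(W)$ is torsion-free. In particular multiplication by $u$ is injective up to degree $4$. The Gysin sequence and Lemma \ref{iota} give
\[
H^2(M)=\ZZ x,\qquad H^3(M)=0,\qquad H^4(M)=\Lambda/\langle\omega_0,\omega_1\rangle=H,\qquad H^5(M)=H^5(W).
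\]
By Poincar\'e duality, $M$ has torsion-free homology. It is spin, because $\widetilde W$ is spin and $F$ has codimension $4$. The class $\theta_j$ is dual to $F_j$. By Lemma \ref{iota} and (\ref{pont}), the identification $H^4(M)=H$ preserves $x^2$ and $\lambda$. So $M$ is elementary, and by (\ref{basis}) a basis of $H$ is
\[
x^2,\ \lambda,\ \theta_{-1},\ \theta_1,\ z_1,\dots,z_m .
\]

\textbf{The characteristic numbers.} By Theorem \ref{abbv} and Lemma \ref{iota}, the forms $Q$ of $M$ and $Z$ agree. By (\ref{pont}),
\[
\int_Mxp_2=\int_Fx(e-2\Delta)=\sum_j\int_{F_j}\xi_j(9\kappa_j-2g_j^2)=\sum_j\big(9Q(\theta_j,\theta_j)-2Q(g_j,g_j)\big).
\]
This equals $\int_Zxp_2$, by (S1) and (S4).

Since $r$ is even, the reductions modulo $2$ of the classes $\iota(z)_{|F_j}$, including $e$, lie in the subring generated by $u$ and $H^2(F_j,\ZZ/2)$. This subring is stable under $Sq^2$, and $\int_{F_j}$ vanishes on it because $\mu_j$ is even. Theorem \ref{abbv} modulo $2$ then shows that $\beta=0$ on $M$.

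\textbf{The mod $2$ indices.} By (\ref{phi}) and the choice of the $\epsilon_j$, the values $f(\theta_{\pm1})$ agree on $M$ and $Z$. Since $\lambda$ is dual to $F$, we have $f(M,\lambda)=\varphi(F,N)=0$. By Lemma \ref{spin10} also $f(Z,\lambda)=\rho(Z)=0$.

Everything so far holds for any choice of $W$, and we now use this freedom to match $\alpha$ and the $f(z_\nu)$. The device is close to Bredon's construction of circle actions on exotic spheres \cite{Br}. Let $V\to X$ be a closed string $9$-manifold on which $u=x=0$. Apply Lemma \ref{surgery} to $W\sqcup V$, and let $M'$ be the resulting $10$-manifold. Glue $D(N)\times[0,1]$ to the circle bundle over the trace of the surgeries. We get a spin bordism from $M\sqcup(S^1\times V)$ to $M'$, where $S^1$ has its invariant spin structure. The classes $x,\theta_j,z_\nu$ extend over this bordism, by the same fibre product description as above.

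Now use the first and third examples of Section \ref{secten}. The choice $V=S^1\times B^8$, with the constant map to $X$, changes $\alpha$ and no $f(z_\nu)$. The choice $V=S^1\times SU(3)$, with $z_\nu$ the product of generators of $H^1(S^1)$ and $H^3(SU(3))$ and all other classes zero, changes only $f(z_\nu)$. So we may assume that $\alpha$ and all the $f(z_\nu)$ agree on $M$ and $Z$.

\textbf{The middle Betti number.} We have $b_4(M)=\rk S+1$. The equality of the Euler characteristics of $M$ and $F$ then gives $b_5(M)=b_3(F)\leq6$. Both $b_5(M)$ and $b_5(Z)$ are even. Let $S^1$ act diagonally on $S^5\times S^5$, where $S^5$ is the unit sphere of $\mathbb C\oplus\mathbb R^4$. This action is semifree, with fixed locus $S^3\times S^3$. Taking equivariant connected sums with copies of it at points of $F$, we reach $b_5(M)=b_5(Z)$ without changing the other invariants. By Proposition \ref{classif}, $M$ is now diffeomorphic to $Z$. \qed

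\section{The Peskine variety}\label{secpes}

Let $\sigma$ be a general alternating $3$-form on $\mathbb C^{10}$. The Peskine variety is
\[
P=\{[a]\in\pn^9 : \rk\sigma(a,\cdot,\cdot)\leq6\}.
\]
It is a smooth sixfold. With $\mathcal Q=T_{\pn^9}(-1)$, it has the Pfaffian resolution
\begin{equation}\label{pfaff}
0\to\of(-7)\to\mathcal Q(-4)\to\mathcal Q^*(-3)\to\of\to\of_P\to0 .
\end{equation}
Thus $K_P=\of_P(-3)$, so $P$ is Fano and simply connected. Let $x$ be the hyperplane class and $N_P$ the normal bundle. For $z,z'\in H^4(P)$ put
\[
q(z,z')=\int_Px^2zz',\qquad\text{and let}\quad v=c_2(N_P)-17x^2 .
\]

The cohomology of $P$ has been studied by Bernardara, Fatighenti and Manivel \cite{BFM} and by Benedetti and Song \cite{BS}. We use the correspondences of \cite{BFM} to obtain the integral statement we need in degree $4$. We write $U$ for the hyperbolic plane and take the lattice $E_8$ positive definite.

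\begin{pro}\label{peskine}
The following hold.
\begin{enumerate}
\item We have $q(x^2,x^2)=15$, $q(x^2,v)=6$ and $q(v,v)=9$, and $x^2,v$ span a primitive sublattice of $H^4(P)$.
\item The cohomology of $P$ is torsion-free and lies in even degrees, with $H^2(P)=\ZZ x$ and $b_4(P)=24$.
\item The $q$-orthogonal complement of $x^2$ and $v$ contains $U^2\oplus E_8$.
\end{enumerate}
\end{pro}
\textbf{Proof.} We prove the three statements in order.

\textbf{The intersection numbers.} Let $y_1,y_2,y_3$ be the Chern roots of $N_P$ and $s_k$ their power sums. By Grothendieck--Riemann--Roch and (\ref{pfaff}), the direct image in $\pn^9$ of
\[
\prod_{a=1}^3\frac{\sinh(y_a/2)}{y_a/2}=\exp\Big(\frac{s_2}{24}-\frac{s_4}{2880}+\frac{s_6}{181440}\Big)
\]
is $2\sinh(7x/2)+2\sinh(3x/2)-20\sinh(x/2)$. Comparing the coefficients of $x^3,x^5,x^7,x^9$, we get $\int_Px^6=15$ and
\begin{equation}\label{grr}
\begin{gathered}
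\int_Px^4s_2=213,\qquad\int_Px^2(5s_2^2-2s_4)=14745,\\
\int_P(35s_2^3-42s_2s_4+16s_6)=1261665 .
\end{gathered}
\end{equation}
The Chern classes of $N_P$ are $7x$, $17x^2+v$ and $15x^3$, the last by the self-intersection formula. Omitting the powers of $x$, Newton's formulas give
\begin{equation}\label{newton}
\begin{gathered}
s_2=15-2v,\qquad s_3=31-21v,\qquad s_4=67-128v+2v^2,\\
s_5=167-600v+35v^2,\qquad s_6=495-2406v+339v^2-2v^3 .
\end{gathered}
\end{equation}
With $I_k=\int_Px^{6-2k}v^k$, the equations (\ref{grr}) become
\[
\left\lbrace\begin{array}{l}
225-2I_1=213\\
14865-44I_1+16I_2=14745\\
1257525+522I_1-288I_2-144I_3=1261665 .
\end{array}\right.
\]
So $I_1=6$, $I_2=9$ and $I_3=-25$. The lattice spanned by $x^2$ and $v$ has discriminant $99$, so its index in its saturation divides $3$. Suppose that $(ax^2+bv)/3$ is integral. Its product with $v^2$ shows that $3$ divides $b$, and then its $q$-square shows that $3$ divides $a$. Hence the lattice is primitive.

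\textbf{The correspondences.} Let $R\subset G(3,10)$ be the hyperplane section defined by $\sigma$. Let $T\subset G=G(2,10)$ be the variety of planes $U_2$ with $\sigma(U_2,U_2,\cdot)=0$. It is a smooth eightfold with $K_T=-3\zeta$, where $\zeta=c_1(U_2^*)$.

The variety $D$ of flags $U_2\subset U_3$ with $U_3\in R$ is a $\pn^2$-bundle over $R$. Over $G$ it is a family of hyperplanes in a $\pn^7$-bundle, whose fibre is the whole $\pn^7$ exactly over $T$. With $h=c_1(U_3^*)$, the formula known as Cayley's trick gives (see \cite[\S3]{Ji} for integer coefficients)
\begin{equation}\label{cayley}
H^k(D)=H^{k-14}(T)\oplus\bigoplus_{a=0}^6h^aH^{k-2a}(G).
\end{equation}
The first summand is embedded by pulling back to the $\pn^7$-bundle over $T$ and pushing forward. This embedding is $H^*(G)$-linear and changes the sign of the intersection form. Its image is the orthogonal complement of the other summands.

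The $\pn^1$-bundle $\widetilde\pn=\pn_T(U_2)$ is the blow-up of $\pn^9$ along $P$. Its exceptional divisor has class $E=4x-\zeta$, as one sees by comparing canonical classes.

By the Lefschetz theorem, the cohomology of $R$ is torsion-free and lies in even degrees. The same then holds for $D$, $T$, $\widetilde\pn$ and $P$. The vanishing lattice
\[
L=\ker\big(H^{20}(R)\to H^{22}(G(3,10))\big)
\]
has rank $22$, with $h^{11,9}=h^{9,11}=1$ and $h^{10,10}=20$ (see \cite{DV}). So it has signature $(20,2)$. It is even, being generated by vanishing cycles of square $2$. Counting ranks in (\ref{cayley}), we find that $b_0,b_2,b_4,b_6,b_8$ of $T$ are $1,1,2,24,25$. The two descriptions of $\widetilde\pn$ then give $b_2(P)=1$ and $b_4(P)=24$. The class $x$ is primitive because $\int_Px^6=15$.

\textbf{The vanishing lattice.} Classes of positive degree coming from $G(3,10)$ annihilate $L$, by the projection formula and the Lefschetz theorem. Hence on the subgroup $L\oplus\zeta L\oplus\zeta^2L$ of $H^*(D)$ we have $c_2(U_2^*)=\zeta^2$ and $\zeta^3=0$, and this subgroup is orthogonal to all $h^aH^*(G)$. So it lies in the first summand of (\ref{cayley}). We get a map $\psi:L\to H^6(T)$, whose image is orthogonal to $H^*(G)$ and satisfies the same relations, with
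\[
\int_T\zeta^2\psi(k)\psi(k')=-k\cdot k' .
\]
Moreover $\zeta\psi(L)$ is a primitive sublattice of corank $3$ in the unimodular lattice $H^8(T)$. So the discriminant group of $L$ has $\ell\leq3$ generators. By \cite[Corollary 1.13.5]{Ni}, an indefinite even lattice splits off $U$ if its rank is at least $\ell+3$. It splits off $E_8$ if its rank is at least $\ell+9$ and its positive index is at least $8$. Thus $L$ contains $U^2\oplus E_8$.

Now pull $\psi(k)$ back to $\widetilde\pn$. By the blow-up formula,
\[
\psi(k)=ax^3+bxE^2+E\cdot z(k),\qquad z(k)\in H^4(P).
\]
Its products with $x^6$ and $x^5E$ vanish, so $a=b=0$. The relation $x^2-\zeta x+c_2(U_2^*)=0$ gives $x^3\psi(k)=0$ and $x^2\zeta\psi(k)=x\zeta^2\psi(k)$. Therefore
\[
q\big(z(k),z(k')\big)=\int_{\widetilde\pn}x^2E\,\psi(k)\psi(k')=-\int_T\zeta^2\psi(k)\psi(k')=k\cdot k' .
\]
So $k\mapsto z(k)$ embeds $L$ isometrically in $(H^4(P),q)$. As $\sigma$ varies, the linear forms $q(x^2,z(\cdot))$ and $q(v,z(\cdot))$ on $L$ are invariant under monodromy. The monodromy contains the reflections in the vanishing cycles, so both forms are zero. \qed

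\section{A Calabi--Yau fivefold}\label{seccy}

Let $P'$ be a general hyperplane section of $P$, and let $Z\to P'$ be the double cover branched along a general quartic section.

\begin{teo}\label{main}
The variety $Z$ is a simply connected Calabi--Yau fivefold with holonomy $SU(5)$, torsion-free homology and $b_2(Z)=1$. It carries a smooth semifree circle action, whose fixed locus consists of three simply connected $6$-manifolds with second Betti numbers $2$, $19$ and $2$.
\end{teo}
\textbf{Proof.} We check the hypotheses of Theorem \ref{criterion}.

\textbf{The topology.} After completing the square, $Z$ is a general hyperplane section of the total space of $\of_{P'}(2)$, embedded by sections of the pullback of $\of(4)$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, Chapter 1]{GM}, the map $Z\to P'$ is $5$-connected. So is the inclusion $P'\subset P$. Hence $Z$ is simply connected and has the same homology as $P$ up to degree $4$. By duality all its homology is torsion-free.

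We have $K_{P'}=\of(-2)$, so $K_Z$ is trivial. Since $b_2(Z)=1$, the decomposition theorem \cite{Be} shows that the holonomy is $SU(5)$. All classes in $H=H^4(Z)=H^4(P)$ are pulled back from $P'$ by a map of degree $2$. Thus $Q=2q$ and $\beta=0$.

\textbf{The characteristic classes.} In K-theory, $TZ=9\,\of(1)+\of(2)-\of(4)-N_P-\of$. By (\ref{newton}), and omitting the powers of $x$, the power sums of its Chern roots are
\[
\begin{gathered}
s_2(Z)=2v-18,\qquad s_3(Z)=21v-78,\\
s_4(Z)=-298+128v-2v^2,\qquad s_5(Z)=-1150+600v-35v^2 .
\end{gathered}
\]
So $\lambda=-c_2(Z)=v-9x^2$, and $Z$ is elementary by Proposition \ref{peskine}. On $Z$ the numbers $x^5$, $x^3v$, $xv^2$ are $30$, $12$, $18$. Hence $Q(\lambda,\lambda)=2232$ and $\int_Zxs_4(Z)=-7440$. From $s_4(Z)=4\lambda^2-2p_2$ we get
\[
\int_Zxp_2=8184 .
\]
The Riemann--Roch formula gives
\[
\chi(Z,TZ)=\int_Z\Big(\frac{s_5(Z)}{120}+\frac{s_3(Z)\,c_2(Z)}{72}\Big)=-\frac{27930}{120}-\frac{18234}{72}=-486 .
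\]
As $K_Z$ is trivial, this is the index of the Dirac operator twisted by the complex bundle $TZ$. It is even, so $\rho(Z)=0$. When $c_1=0$ the integrand equals $c_5/24$. So the Euler characteristic is $-11664$ and $b_5(Z)=11716$.

\textbf{The system.} It remains to find a fixed point system. Consider the even lattice with basis $k_1,\dots,k_5$ and Gram matrix
\[
\left(\begin{array}{rrrrr}
252&-135&135&73&688\\
-135&252&73&135&-56\\
135&73&-138&-163&-204\\
73&135&-163&-138&-586\\
688&-56&-204&-586&-3792
\end{array}\right).
\]
The form is positive definite on the span of $k_1,k_2,k_3-k_4$ and negative definite on the span of $k_3,k_5$. So it has signature $(3,2)$. The even unimodular lattice $U^2\oplus E_8$ has signature $(10,2)$ and more than twice this rank, so our lattice embeds primitively in it, by \cite[Theorem 1.12.4]{Ni}. By Proposition \ref{peskine} we may regard the $k_a$ as elements of $(H,q)$ orthogonal to $x^2$ and $v$. Since $U^2\oplus E_8$ is an orthogonal summand of $H$, the elements $x^2,v,k_1,\dots,k_5$ span a primitive sublattice $H_1\subset H$.

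We denote the elements of $\Lambda$ and their images in $H$ by the same letters, and put
\[
\begin{array}{ll}
\theta_1=-3x^2+k_1,&\theta_{-1}=-3x^2+k_2,\\[2pt]
\xi_1=2x^2+v+k_3,&\xi_{-1}=-2x^2-v-k_4,\\[2pt]
g_1=-8x^2+26v+k_5,&g_{-1}=9x^2-22v+k_1+k_2+2k_3+2k_4-k_5,\\[2pt]
\theta_0=\lambda-\theta_1-\theta_{-1},&g_0=\lambda-g_1-g_{-1},
\end{array}
\]
\[
\xi_0=(\theta_{-1}-g_{-1})-(\theta_1-g_1)-\xi_1-\xi_{-1}.
\]
These nine vectors generate $H_1$. The elements $\omega_0$, $\omega_1$, $\omega_2$ and $\sum\theta_j$ map to $0$, $0$, $x^2$ and $\lambda$. The values of $q=Q/2$ are as follows.

\begin{center}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|rrr|rrr|rrr|}
\hline
&$\theta_{-1}$&$g_{-1}$&$\xi_{-1}$&$\theta_0$&$g_0$&$\xi_0$&$\theta_1$&$g_1$&$\xi_1$\\
\hline
$\theta_{-1}$&$387$&$580$&$-27$&$0$&$-29$&$-295$&$0$&$-164$&$-35$\\
$g_{-1}$&$580$&$789$&$-54$&$-587$&$-36$&$-587$&$-164$&$-924$&$-328$\\
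$\xi_{-1}$&$-27$&$-54$&$-45$&$295$&$29$&$295$&$35$&$328$&$70$\\
\hline
$\theta_0$&$0$&$-587$&$295$&$342$&$1483$&$33$&$0$&$-554$&$-295$\\
$g_0$&$-29$&$-36$&$29$&$1483$&$1431$&$66$&$-29$&$30$&$-29$\\
$\xi_0$&$-295$&$-587$&$295$&$33$&$66$&$-39$&$295$&$554$&$295$\\
\hline
$\theta_1$&$0$&$-164$&$35$&$0$&$-29$&$295$&$387$&$580$&$27$\\
$g_1$&$-164$&$-924$&$328$&$-554$&$30$&$554$&$580$&$756$&$54$\\
$\xi_1$&$-35$&$-328$&$70$&$-295$&$-29$&$295$&$27$&$54$&$-45$\\
\hline
\end{tabular}
\end{center}

Conditions (S1), (S3) and (S5) follow from the table and from $Q=2q$. The table also gives (S2) for $s=g_i$ and $s=\xi_i$. Condition (S4) is the equality
\[
9\cdot2232-4\,(789+1431+756)=8184 .
\]
We have $(\tau_{-1},\tau_0,\tau_1)=(996,-132,-864)$, and all diagonal entries are divisible by $3$. This gives (S6).

Finally we choose $S'$. It must be a complement of $H_1$ in $H$, and (S2) requires it to lie in the kernel of
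\[
\Psi=\big(q(\theta_1-\xi_1,\cdot),\ q(\theta_{-1}+\xi_{-1},\cdot)\big):H\longrightarrow\ZZ^2 .
\]
The images of $\theta_1,\theta_{-1},\xi_1,-\xi_{-1}$ are $(360,35)$, $(35,360)$, $(72,35)$, $(35,72)$. The determinants
\[
360^2-35^2=5^3\cdot13\cdot79,\qquad72^2-35^2=37\cdot107
\]
are coprime, so $\Psi(H_1)=\ZZ^2$. We can therefore correct a basis of any complement of $H_1$ by elements of $H_1$ so that it lies in $\ker\Psi$. Let $S'$ be the span of the corrected basis.

The resulting map $\pi:\Lambda\to H$ is onto and $\rk\Lambda=\rk H+2$. Its kernel contains the primitive sublattice spanned by $\omega_0$ and $\omega_1$, hence is equal to it. So we have a fixed point system, and Theorem \ref{criterion} applies with $b_4(Z)=24$. \qed

\begin{rem}
Every compact connected Lie group acting smoothly and effectively on $Z$ is a torus. Indeed $\alpha(Z)\neq0$, so $Z$ has no metric of positive scalar curvature and hence no nontrivial smooth action of $SU(2)$ (see \cite[Theorem D]{HLLS}).
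\end{rem}

\end{document}
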